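\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Diffusion with a Reversible Reaction of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider substances that diffuse in a Lipschitz domain and take part in one reversible reaction, in the interior, on the boundary, or both. If the reaction changes the number of molecules, we show that solutions are global, bounded and uniformly convergent. The dimension, the order of the reaction and the size of the data are arbitrary, and the diffusion matrices are merely measurable. In this class of coefficients the condition is also necessary as soon as three substances react.
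\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ substances in a bounded domain $\Omega\subset\R^N$ undergo the reaction
$\alpha_1X_1+\dots+\alpha_nX_n\rightleftharpoons\beta_1X_1+\dots+\beta_nX_n$.
Fick's law and the law of mass action lead to the model problem
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
\partial_tu_i-d_i\Delta u_i&=(\beta_i-\alpha_i)\bigl(k_+u^\alpha-k_-u^\beta\bigr)&&\text{in }(0,\infty)\times\Omega,\\
\nabla u_i\cdot\mathrm{n}_\Omega&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
u_i(0)&=u_{0,i}\ge0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where $u^\alpha=\prod_iu_i^{\alpha_i}$, the constants $d_i$ and $k_\pm$ are positive, and $\mathrm{n}_\Omega$ is the outer normal. It is a long-standing question whether solutions of~\eqref{eq:model} stay bounded when the $d_i$ are different, see the survey~\cite{Pie10}.

We answer it for all reactions with $\sum_i\alpha_i\ne\sum_i\beta_i$. For these, every bounded initial value gives a global solution, which is bounded on $(0,\infty)\times\Omega$ and converges uniformly to an equilibrium (Theorems~\ref{thm:main} and~\ref{thm:conv}). Examples are $\mathrm{N_2+3H_2\rightleftharpoons2NH_3}$ and $\mathrm{4NH_3+5O_2\rightleftharpoons4NO+6H_2O}$.

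The result is not tied to the model problem. The domain may be Lipschitz, each substance may have its own measurable diffusion matrix $A_i(t,x)$, and the reaction may also take place on the boundary, as in heterogeneous catalysis. The rate has to be locally Lipschitz, of polynomial growth, and of the sign prescribed by thermodynamics. In this class we obtain a complete classification: if $N\ge2$, the number of molecules is preserved and at least three substances react, then blow-up occurs for suitable coefficients (Theorem~\ref{thm:blowup}). Those coefficients are not constant, so we do not decide the case $\sum_i\alpha_i=\sum_i\beta_i\ge3$ of~\eqref{eq:model} itself.

For $X_1+X_2\rightleftharpoons X_3$ global existence is classical~\cite{Rot84,Mor89}. Quadratic systems, including $X_1+X_2\rightleftharpoons X_3+X_4$, were settled in all dimensions in~\cite{CGV19,Sou18,FMT20}, and cubic systems are covered for $N=1$, see~\cite{STY}. Higher orders have been treated when the $d_i$ are close to each other~\cite{CDF14}, or when certain partial sums of the reaction terms have upper bounds of low degree~\cite{Mor89,MT20}. Conditions of the latter kind also underlie the results for measurable coefficients~\cite{FMTY21} and for boundary reactions~\cite{MT21,Sha20,YT24}.

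The closest predecessor of our theorem is due to Laamri~\cite{Laa11}, see also~\cite{FL16}. For $aX_1+bX_2\rightleftharpoons cX_3$ he proved global existence if $c>a+b$, if $c<\frac{N+6}{N+2}$, or if certain diffusion coefficients coincide, for instance if $d_1=d_2$ and $c\ne a+b$. He left the remaining cases open. To our knowledge, for general orders, coefficients and data only the renormalized solutions of Fischer~\cite{Fis15} were available. Their boundedness cannot follow from control of the mass alone, by the examples of Pierre and Schmitt~\cite{PS97}. Convergence to equilibrium in $L^1(\Omega)$ is studied in~\cite{FT17,PSZ17}.

\smallskip

We follow the approach of Nittka~\cite{Nit14} to linear inhomogeneous Neumann problems. He regards the interior source and the boundary flux as one inhomogeneity in $L^2(\Omega)\times L^2(\partial\Omega)$. By a De Giorgi iteration that also measures level sets on the boundary, he obtains a pointwise estimate that is local in time and linear in this inhomogeneity. Time-averaged bounds for the data then give uniform bounds for the solution, and convergence in $L^2$ improves to uniform convergence. We apply this scheme with the reaction rate as the inhomogeneity. The additional points are these:
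\begin{enumerate}[(1)]
\item
The rate depends on the solution, so we need bounds in $L^q$ for large $q$. We obtain them from new Lyapunov functions of arbitrarily high growth, whose construction is the heart of the paper.
\item
Call the side with more molecules the reactants. At high concentrations the reaction can run backwards only where some reactant is smaller than the total concentration by a power. We subtract a truncated version of this limiting reactant from all reactants. The backward reaction then no longer increases them, up to a negligible term.
\item
The truncation produces mixed gradient terms. Up to small errors they involve only gradients of scarce substances, and for those the entropy dissipation $|\nabla u_i|^2/u_i$ is large enough to absorb them.
\end{enumerate}
Truncations in several variables have been used to construct weak and renormalized solutions~\cite{Pie03,Fis15}, and functionals with a dominant diagonal in the Hessian appear in~\cite{FMTY21,MT21}. Our construction borrows from both ideas.

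\smallskip

Section~\ref{sec:sol} contains the setting and the local theory. The Lyapunov functions are built in Section~\ref{sec:lyap}. We deduce boundedness in Section~\ref{sec:bdd} and convergence in Section~\ref{sec:conv}. Section~\ref{sec:blow} is devoted to the counterexample. The pointwise estimate is proved in Appendix~\ref{app}, since we need it for time-dependent coefficients.

\section{Solutions}\label{sec:sol}

Throughout, $\Omega\subset\R^N$ is bounded, open and connected with Lipschitz boundary, and $N\ge1$. We write $\m$ for the sum of Lebesgue measure on $\Omega$ and surface measure on $\partial\Omega$, so that $L^2(\overline\Omega,\m)=L^2(\Omega)\times L^2(\partial\Omega)$. Functions in $H^1(\Omega)$ are defined $\m$-almost everywhere by means of their traces. The norm of $L^q((0,T)\times\overline\Omega,\dx t\otimes\dx\m)$ is denoted by $\|\cdot\|_q$.

Fix $\mu\in(0,1]$. We call a real $N\times N$ matrix $A$ \emph{elliptic} if
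\[
A\xi\cdot\xi\ge\mu|\xi|^2\quad\text{and}\quad|A\xi|\le\mu^{-1}|\xi|\qquad\text{for all }\xi\in\R^N.
\]
Let $A_1,\dots,A_n$ be measurable functions on $(0,\infty)\times\Omega$ whose values are elliptic matrices. Let $\nu\in\R^n\setminus\{0\}$ and $u^*\in(0,\infty)^n$, and set
\[
\Theta(u)\coloneqq\sum_{i=1}^n\nu_i\log\frac{u_i}{u_i^*}\qquad\text{for }u\in(0,\infty)^n.
\]
The rate $r\colon(0,\infty)\times\overline\Omega\times[0,\infty)^n\to\R$ is assumed to be measurable in $(t,x)$ and Lipschitz continuous in $u$ on bounded sets, uniformly in $(t,x)$. We assume that for some $K\ge0$ and $b\ge1$
\begin{equation}\label{eq:rate}
|r(t,x,u)|\le K(1+|u|)^b\quad\text{and}\quad r(t,x,u)\,\Theta(u)\le0
\end{equation}
for all $t$, $x$ and $u\in(0,\infty)^n$. For non-negative $u_0\in L^\infty(\Omega)^n$ we study
\begin{equation}\label{eq:P}
\left\{\begin{aligned}
\partial_tu_i-\dive(A_i\nabla u_i)&=\nu_i\,r(t,x,u)&&\text{in }(0,\infty)\times\Omega,\\
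A_i\nabla u_i\cdot\mathrm{n}_\Omega&=\nu_i\,r(t,x,u)&&\text{on }(0,\infty)\times\partial\Omega,\\
u(0)&=u_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
The values of $r$ for $x\in\Omega$ and for $x\in\partial\Omega$ need not be related.

\begin{example}\label{ex:mass}
Let $\alpha\ne\beta$ have entries in $\{0\}\cup[1,\infty)$, and let $k\ge0$ be bounded and measurable on $(0,\infty)\times\overline\Omega$. Put $\nu\coloneqq\beta-\alpha$ and choose $u^*$ with $(u^*)^\nu=k_+/k_-$. Then
\[
r(t,x,u)\coloneqq k(t,x)\bigl(k_+u^\alpha-k_-u^\beta\bigr)=k(t,x)\,k_+u^\alpha\bigl(1-e^{\Theta(u)}\bigr)
\]
satisfies our assumptions. If $k$ is the indicator function of $\Omega$ and $A_i=d_iI$, we recover~\eqref{eq:model}.
\end{example}

We first look at the linear problem. Let $A$ be measurable with elliptic values, let $w_0\in L^2(\Omega)$ and let $\|F\|_2<\infty$. By Lions' theorem there is exactly one
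\[
w\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')\subset C([0,T];L^2(\Omega))
\]
with $w(0)=w_0$ such that, for almost every $t$,
\begin{equation}\label{eq:lin}
\langle w'(t),\psi\rangle+\int_\Omega A\nabla w(t)\cdot\nabla\psi=\int_{\overline\Omega}F(t)\,\psi\,\dx\m\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
The following is a version of~\cite[Proposition~3.1 and Theorem~3.2]{Nit14} for time-dependent coefficients. Its proof is in Appendix~\ref{app}.

\begin{proposition}\label{prop:point}
Let $q_0\coloneqq2N+2$ and $0<\delta\le T\le1$. The solution of~\eqref{eq:lin} satisfies
\begin{align}
\|w\|_\infty&\le C\bigl(\|w_0\|_{L^\infty(\Omega)}+\|F\|_{q_0}\bigr),\label{eq:glob}\\
\|w(t)\|_{L^\infty(\Omega)}&\le C_\delta\bigl(\|w_0\|_{L^2(\Omega)}+\|F\|_{q_0}\bigr)\qquad\text{for }t\in[\delta,T].\label{eq:loc}
\end{align}
Here $C$ depends only on $\Omega$ and $\mu$, and $C_\delta$ depends in addition on $\delta$.
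\end{proposition}

\begin{definition}
A \emph{solution of~\eqref{eq:P} on $[0,T_*)$} is a function $u$ with non-negative components such that, for every $T<T_*$, each $u_i$ is bounded on $(0,T)\times\Omega$ and solves~\eqref{eq:lin} with $A=A_i$, $w_0=u_{0,i}$ and $F=\nu_i\,r(\cdot,\cdot,u)$.
\end{definition}

\begin{proposition}\label{prop:local}
Problem~\eqref{eq:P} has a unique maximal solution, defined on an interval $[0,T_*)$. If it is bounded on $(0,T_*)\times\Omega$, then $T_*=\infty$.
\end{proposition}
\begin{proof}
For $v\in L^\infty((0,T)\times\overline\Omega)^n$ let $(Sv)_i$ solve~\eqref{eq:lin} with $A=A_i$, $w_0=u_{0,i}$ and $F=\nu_i\,r(\cdot,\cdot,v^+)$. We have $\|F\|_{q_0}\le(T\m(\overline\Omega))^{1/q_0}\|F\|_\infty$. Hence by~\eqref{eq:glob} the map $S$ is a strict contraction of the ball of radius $C\|u_0\|_{L^\infty}+1$ into itself if $T$ is small in terms of $\|u_0\|_{L^\infty}$. Let $u$ be its fixed point.

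If $\nu_i\ne0$ and $v_i\to0$ while the other entries of $v\in(0,\infty)^n$ are fixed, then $\nu_i\Theta(v)\to-\infty$. By~\eqref{eq:rate} and continuity, $\nu_i\,r(t,x,v)\ge0$ whenever $v\ge0$ and $v_i=0$. Testing the $i$th equation with the negative part of $u_i$ therefore shows that $u_i\ge0$. The contraction estimate also gives uniqueness. The last assertion holds because the length of the existence interval does not depend on the initial time.
\end{proof}

\section{Lyapunov functions}\label{sec:lyap}

This section concerns functions of $u\in(0,\infty)^n$, whose derivatives we denote by $D=(D_1,\dots,D_n)$. Let $A_1,\dots,A_n$ be arbitrary elliptic matrices and let $\xi_1,\dots,\xi_n\in\R^N$. Later $\xi_i$ will be $\nabla u_i$. For a $C^2$-function $G$ and for $\omega\in\R^n$ put
\begin{align*}
Q(G)&\coloneqq\sum_{i,j=1}^nD_iD_jG\;A_i\xi_i\cdot\xi_j,&
\Gamma(\omega)&\coloneqq\sum_{i,j=1}^n\omega_i\omega_j\,A_i\xi_i\cdot\xi_j,\\
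J&\coloneqq\sum_{i=1}^n\frac{|\xi_i|^2}{u_i},&
[\omega]&\coloneqq\sum_{i=1}^n|\omega_i|\,|\xi_i|.
\end{align*}
For a scalar function $f$ of class $C^2$ we have
\begin{equation}\label{eq:chain}
Q(f\circ G)=f'(G)\,Q(G)+f''(G)\,\Gamma(DG).
\end{equation}
If $e_k$ is the $k$th unit vector and $a>0$, ellipticity and Young's inequality give
\begin{equation}\label{eq:Gamma}
|\Gamma(\omega)|\le\mu^{-1}[\omega]^2\quad\text{and}\quad
\Gamma(ae_k+\omega)\ge\frac\mu2a^2|\xi_k|^2-3\mu^{-3}[\omega]^2.
\end{equation}

Our aim is the following result.

\begin{theorem}\label{thm:lyap}
Assume that $\sum_i\nu_i\ne0$ and let $q\ge2$. There exist a function $H\in C^2((0,\infty)^n)\cap C([0,\infty)^n)$ and constants $c,C>0$, all depending only on $q$, $\nu$, $u^*$ and $\mu$, such that
\begin{enumerate}[(a)]
\item $c|u|^q\le H(u)\le C(1+|u|)^{q+1}$;
\item $|DH(u)|/(1+\sum_i|\log u_i|)$ is bounded on bounded subsets of $(0,\infty)^n$;
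\item $\sgn(\nu\cdot DH)=\sgn\Theta$;
\item $Q(H)\ge c\sum_iu_i^{q-2}|\xi_i|^2$ for all elliptic $A_i$ and all $\xi_i$.
\end{enumerate}
\end{theorem}

The statement is unchanged if $\nu$ is replaced by $-\nu$, so we assume that $\sum_i\nu_i<0$. We number the substances so that $\nu_i<0$ precisely for $i\le\ell$, and set
\[
\theta\coloneqq\frac{\sum_{j>\ell}\nu_j}{\sum_{i\le\ell}|\nu_i|}\in[0,1),\qquad
\gamma\coloneqq\frac{1-\theta}{\ell+2},\qquad
v_i\coloneqq\frac{u_i}{|\nu_i|}\quad(i\le\ell).
\]
Thus $\nu\cdot Dv_i=-1$. With a parameter $L\ge1$ we define
\begin{equation}\label{eq:h}
h(u)\coloneqq\sum_{i=1}^n\Bigl(u_i\log\frac{u_i}{u_i^*}-u_i+u_i^*\Bigr)\ge0
\quad\text{and}\quad E\coloneqq L+h.
\end{equation}
Until $L$ is fixed, the positive constants $c$ and $C$ depend only on $q$, $\nu$, $u^*$ and $\mu$, and in particular not on $L$. We have $D_iE=\log(u_i/u_i^*)$ and
\begin{equation}\label{eq:E}
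|u|\le CE,\qquad\nu\cdot DE=\Theta,\qquad\mu J\le Q(E)\le\mu^{-1}J,\qquad[DE]^2\le CE^{1+\gamma}J.
\end{equation}
The last estimate holds because $u_i\log^2(u_i/u_i^*)\le CE^{1+\gamma}$.

The function $\Psi$ of the next lemma plays the role of the limiting reactant. Note that $Q(\Psi)$ is estimated from above only.

\begin{lemma}\label{lem:Psi}
If $L$ is large enough, there is $\Psi\in C^2((0,\infty)^n)$ such that
\begin{equation}\label{eq:Psi}
0\le\Psi\le CE^{1-\gamma},\qquad[D\Psi]^2\le CE^{1-\gamma}J,\qquad Q(\Psi)\le CE^{-\gamma}J,
\end{equation}
and
\begin{equation}\label{eq:Psinu}
1+\nu\cdot D\Psi=\Pi+B\,\Theta.
\end{equation}
Here $\Pi$ and $B$ are functions with $0\le\Pi\le1$ and $0\le B\le CE^{-\gamma}$, and $\Pi=0$ wherever $\Theta\ge0$.
\end{lemma}
\begin{proof}
Let $\lambda_k\coloneqq E^{\theta+k\gamma}$ for $0\le k\le\ell$. Then $\lambda_{k-1}=E^{-\gamma}\lambda_k$ and $\lambda_k\le E^{1-2\gamma}$. From~\eqref{eq:chain}, \eqref{eq:Gamma} and~\eqref{eq:E} we obtain for $k\ge1$ that
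\begin{equation}\label{eq:lambda}
[D\lambda_k]^2\le C\lambda_k^2E^{\gamma-1}J\le C\lambda_{k-1}J,\qquad
|Q(\lambda_k)|\le C\lambda_kE^{\gamma-1}J\le CE^{-\gamma}J.
\end{equation}
Fix a concave function $\phi\in C^2(\R)$ with $\phi(s)=s$ for $s\le1$ that is constant on $[2,\infty)$. Then $\phi\le2$, $0\le\phi'\le1$ and $0\le\phi(s)-s\phi'(s)\le2$. Define $\Psi_0\coloneqq0$ and, for $1\le k\le\ell$,
\[
s_k\coloneqq\frac{v_k-\Psi_{k-1}}{\lambda_k},\qquad\Psi_k\coloneqq\Psi_{k-1}+\lambda_k\,\phi(s_k).
\]
Differentiating twice we find, with $\phi$ and its derivatives evaluated at $s_k$,
\begin{align}
D\Psi_k&=(1-\phi')\,D\Psi_{k-1}+\phi'\,Dv_k+(\phi-s_k\phi')\,D\lambda_k,\label{eq:D1}\\
Q(\Psi_k)&=(1-\phi')\,Q(\Psi_{k-1})+(\phi-s_k\phi')\,Q(\lambda_k)+\frac{\phi''}{\lambda_k}\,\Gamma(\omega_k),\label{eq:D2}
\end{align}
where $\omega_k\coloneqq\lambda_kDs_k=Dv_k-D\Psi_{k-1}-s_kD\lambda_k$.

We show by induction that
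\begin{equation}\label{eq:ind}
0\le\Psi_k\le2k\lambda_k,\qquad[D\Psi_k]^2\le C\lambda_kJ,\qquad Q(\Psi_k)\le CE^{-\gamma}J.
\end{equation}
This is trivial for $k=0$. Assume it for $k-1$. If $s_k\le1$, then $\Psi_k=v_k\ge0$, and otherwise $\Psi_k\ge\Psi_{k-1}\ge0$. Moreover $\Psi_k\le\Psi_{k-1}+2\lambda_k\le2k\lambda_k$.

If $\phi'(s_k)\ne0$, then $s_k<2$ and hence $v_k\le2k\lambda_k$. In that case $[Dv_k]^2\le Cu_kJ\le C\lambda_kJ$. Together with~\eqref{eq:lambda} and~\eqref{eq:D1} this proves the second claim.

If $\phi''(s_k)\ne0$, then $1<s_k<2$. Since $Dv_k$ is a positive multiple of $e_k$, we get from~\eqref{eq:Gamma} that
\[
\Gamma(\omega_k)\ge-C\bigl([D\Psi_{k-1}]^2+[D\lambda_k]^2\bigr)\ge-C\lambda_{k-1}J.
\]
As $\phi''\le0$, the last term in~\eqref{eq:D2} is at most $C\lambda_{k-1}\lambda_k^{-1}J=CE^{-\gamma}J$. The other two terms obey the same upper bound by the induction hypothesis and~\eqref{eq:lambda}. This proves~\eqref{eq:ind}, and $\Psi\coloneqq\Psi_\ell$ satisfies~\eqref{eq:Psi}.

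Next, \eqref{eq:D1} gives
\[
1+\nu\cdot D\Psi_k=(1-\phi')(1+\nu\cdot D\Psi_{k-1})+(\phi-s_k\phi')(\theta+k\gamma)\frac{\lambda_k}{E}\,\Theta.
\]
Hence~\eqref{eq:Psinu} holds with $\Pi\coloneqq\prod_{k=1}^\ell(1-\phi'(s_k))$ and $0\le B\le2\ell E^{-2\gamma}$.

Finally, suppose that $\Theta(u)\ge0$. This means that
\[
\prod_{i\le\ell}(u_i/u_i^*)^{|\nu_i|}\le\prod_{j>\ell}(u_j/u_j^*)^{\nu_j}.
\]
Since $|u|\le CE$, there is $k\le\ell$ with $v_k\le CE^\theta$. If $L^\gamma\ge C$, then $v_k\le\lambda_1\le\lambda_k$. Thus $s_k\le1$, so that $\phi'(s_k)=1$ and $\Pi(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
We use the exponents
\[
p\coloneqq q+\frac\gamma2,\qquad\eta\coloneqq\frac{\gamma}{4p},\qquad\sigma\coloneqq q+\frac\eta2,\qquad\kappa\coloneqq\frac{\eta}{8p}.
\]
They satisfy $2\le q<\sigma<p<q+1$ and $0<\kappa<\frac\eta2<\frac\gamma2<1$. Put
\[
z_i\coloneqq(v_i-\Psi)^+\quad(i\le\ell),\qquad y_j\coloneqq u_j+\nu_jv_1\quad(j>\ell),
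\]
so that $0\le z_i\le v_i\le CE$ and $u_j\le y_j\le CE$. We claim that
\[
H\coloneqq E^q+\sum_{i\le\ell}z_i^p+\sum_{j>\ell}y_j^\sigma
\]
has the required properties for large $L$. It is of class $C^2$ because $p>2$, and it extends continuously to $[0,\infty)^n$. For each fixed $L$, properties (a) and (b) are immediate from the definitions and~\eqref{eq:D1}.

We turn to (c). Since $\nu\cdot Dy_j=0$, identity~\eqref{eq:Psinu} yields
\[
\nu\cdot DH=\Bigl(qE^{q-1}-pB\sum_{i\le\ell}z_i^{p-1}\Bigr)\Theta-p\,\Pi\sum_{i\le\ell}z_i^{p-1}.
\]
We have $Bz_i^{p-1}\le CE^{q-1-\gamma/2}$, so the bracket is positive for large $L$. Moreover $\Pi\ge0$, and $\Pi=0$ where $\Theta\ge0$. This proves (c).

For (d) we apply~\eqref{eq:chain} and~\eqref{eq:Gamma} to each summand of $H$. For the first we use that $\log^2(u_i/u_i^*)\le C(u_i^{-1}+E^\kappa)$, and for the second we use~\eqref{eq:Psi}. The result is
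\begin{align*}
Q(E^q)&\ge cE^{q-1}J-CE^{q-2}J-CE^{q-2+\kappa}\sum_{i=1}^n|\xi_i|^2,\\
Q(z_i^p)&\ge cz_i^{p-2}|\xi_i|^2-Cz_i^{p-2}[D\Psi]^2-pz_i^{p-1}Q(\Psi)
\ge cz_i^{p-2}|\xi_i|^2-CE^{q-1-\gamma/2}J,\\
Q(y_j^\sigma)&\ge cu_j^{\sigma-2}|\xi_j|^2-CE^{\sigma-2}|\xi_1|^2.
\end{align*}
Collect the positive terms in
\[
\mathcal D\coloneqq E^{q-1}J+\sum_{i\le\ell}z_i^{p-2}|\xi_i|^2+\sum_{j>\ell}u_j^{\sigma-2}|\xi_j|^2.
\]
Since $q+\kappa\le\sigma$, we have shown that
\begin{equation}\label{eq:QH}
Q(H)\ge c\mathcal D-CE^{-\kappa}\mathcal D-C\sum_{i\le\ell}E^{\sigma-2}|\xi_i|^2-C\sum_{j>\ell}E^{q-2+\kappa}|\xi_j|^2.
\end{equation}

Let $i\le\ell$. If $u_i\le E^{1-\eta}$, then $E^{\sigma-2}|\xi_i|^2\le E^{q-1-\eta/2}J$. If $u_i>E^{1-\eta}$, then $\Psi\le v_i/2$ for large $L$, by~\eqref{eq:Psi} and since $\eta<\gamma$. Consequently
\[
z_i^{p-2}\ge cE^{(1-\eta)(p-2)}\ge cE^{q-2+\gamma/4}\ge cE^{\sigma-2+\eta/2}.
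\]
In both cases $E^{\sigma-2}|\xi_i|^2\le CE^{-\eta/2}\mathcal D$.

Let $j>\ell$. If $u_j\le E^{1-2\kappa}$, then $E^{q-2+\kappa}|\xi_j|^2\le E^{q-1-\kappa}J$. Otherwise
\[
u_j^{\sigma-2}\ge E^{(1-2\kappa)(\sigma-2)}\ge E^{q-2+\eta/4}\ge E^{q-2+2\kappa}.
\]
In both cases $E^{q-2+\kappa}|\xi_j|^2\le E^{-\kappa}\mathcal D$.

Hence~\eqref{eq:QH} gives $Q(H)\ge(c-CL^{-\kappa})\mathcal D$. We fix $L$ so large that the bracket is positive. As $\mathcal D\ge E^{q-1}J\ge c\sum_iu_i^{q-2}|\xi_i|^2$, this proves (d).
\end{proof}

\section{Boundedness}\label{sec:bdd}

The sign condition (c) of Theorem~\ref{thm:lyap} holds pointwise. It therefore takes care of the interior and the boundary reaction at the same time.

\begin{lemma}\label{lem:decay}
Let $H\in C^2((0,\infty)^n)\cap C([0,\infty)^n)$ satisfy (b), (c) and (d) of Theorem~\ref{thm:lyap} with some $q\ge2$ and $c\ge0$. Then the maximal solution of~\eqref{eq:P} satisfies
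\[
\int_\Omega H(u(t_2))+c\sum_{i=1}^n\int_{t_1}^{t_2}\!\!\int_\Omega u_i^{q-2}|\nabla u_i|^2\le\int_\Omega H(u(t_1))\qquad(0\le t_1\le t_2<T_*).
\]
\end{lemma}
\begin{proof}
For $\eps\in(0,1)$ let $u^\eps\coloneqq u+(\eps,\dots,\eps)$. On compact time intervals $u^\eps$ takes values in a compact convex subset of $(0,\infty)^n$. We may thus test the $i$th equation with $D_iH(u^\eps)$ and use the chain rule, which is justified by mollification in time. With $\xi_i=\nabla u_i$ we obtain
\[
\int_\Omega H(u^\eps(t))\Big|_{t=t_1}^{t=t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega Q(H)(u^\eps)
=\int_{t_1}^{t_2}\!\!\int_{\overline\Omega}r(t,x,u)\;\nu\cdot DH(u^\eps)\,\dx\m\,\dx t.
\]
By~\eqref{eq:rate} and (c) we have $r(t,x,u^\eps)\,\nu\cdot DH(u^\eps)\le0$. By (b) and the Lipschitz continuity of $r$, the integrand on the right is therefore at most a constant multiple of $\eps(1+|\log\eps|)$. Now use (d) and let $\eps\to0$.
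\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Assume that $\sum_i\nu_i\ne0$. For every non-negative $u_0\in L^\infty(\Omega)^n$, problem~\eqref{eq:P} has a unique solution on $[0,\infty)$, and
\begin{equation}\label{eq:sup}
\sup_{t\ge0}\|u(t)\|_{L^\infty(\Omega)}<\infty.
\end{equation}
Moreover, for every $q\ge2$,
\begin{equation}\label{eq:Lq}
\sup_{t\ge0}\int_\Omega|u(t)|^q+\sum_{i=1}^n\int_0^\infty\!\!\int_\Omega\bigl|\nabla u_i^{q/2}\bigr|^2\le C\int_\Omega(1+|u_0|)^{q+1},
\end{equation}
where $C$ depends only on $q$, $\nu$, $u^*$ and $\mu$, and not on the rate $r$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:lyap} and Lemma~\ref{lem:decay} give~\eqref{eq:Lq} on $[0,T_*)$. Take $q\coloneqq bq_0$. By the trace theorem, $\int_{\overline\Omega}u_i^q\,\dx\m\le C_\Omega\|u_i^{q/2}\|_{H^1(\Omega)}^2$. Hence by~\eqref{eq:rate} and~\eqref{eq:Lq} there is $M<\infty$ such that
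\[
\int_I\int_{\overline\Omega}|r(t,x,u)|^{q_0}\,\dx\m\,\dx t\le M
\]
for all intervals $I\subset[0,T_*)$ of length at most one. Now~\eqref{eq:glob} bounds $u(t)$ for $t<\min\{1,T_*\}$. For $1\le t<T_*$ we apply~\eqref{eq:loc} on $[t-1,t]$, noting that $\|u(t-1)\|_{L^2(\Omega)}$ is bounded by~\eqref{eq:Lq}. So $u$ is bounded on $(0,T_*)\times\Omega$, and $T_*=\infty$ by Proposition~\ref{prop:local}.
\end{proof}

\begin{corollary}
Let $\partial\Omega$ be smooth, and let $\alpha,\beta\in\mathbb N_0^n$ satisfy $\sum_i\alpha_i\ne\sum_i\beta_i$. For all $d_i,k_\pm>0$ and all non-negative $u_0\in L^\infty(\Omega)^n$, problem~\eqref{eq:model} has a unique global solution. It is bounded on $(0,\infty)\times\Omega$ and classical for $t>0$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to Example~\ref{ex:mass}. Each $u_i$ solves a Neumann heat equation with bounded right hand side, so it is H\"older continuous for $t>0$. Then the right hand side is H\"older continuous as well, and Schauder theory applies~\cite[Chapter~IV]{LSU}.
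\end{proof}

\begin{remark}\label{rem:two}
If $\sum_i\nu_i=0$ and only two entries of $\nu$ are non-zero, then the familiar function $H(u)=\sum_iu_i^*(u_i/u_i^*)^q$ satisfies (a)--(d) of Theorem~\ref{thm:lyap}. So Theorem~\ref{thm:main} holds in this case too.
\end{remark}

\section{Convergence}\label{sec:conv}

Convergence requires no lower bound for the rate. The reaction may for example be confined to a small part of the boundary.

\begin{theorem}\label{thm:conv}
In the situation of Theorem~\ref{thm:main} there is a constant vector $u_\infty\in[0,\infty)^n$ such that $u(t)\to u_\infty$ in $L^\infty(\Omega)^n$ as $t\to\infty$. If $r$ is as in Example~\ref{ex:mass} with $k$ independent of $t$ and $\int k\,\dx\m>0$, then $k_+u_\infty^\alpha=k_-u_\infty^\beta$.
\end{theorem}
\begin{proof}
Let $\bar u(t)$ be the mean of $u(t)$ over $\Omega$, and let $g(t)\coloneqq\|u(t)-\bar u(t)\|_{L^2(\Omega)}^2$. By~\eqref{eq:Lq} with $q=2$ and Poincar\'e's inequality, $g\in L^1(0,\infty)$. Testing the equations with $u_i-\bar u_i$ and using~\eqref{eq:sup}, we see that $g'$ is bounded above. Hence $g(t)\to0$.

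Lemma~\ref{lem:decay} applies to the function $h$ from~\eqref{eq:h} with $c=0$, so $\int_\Omega h(u(t))$ converges. Since $h$ is uniformly continuous on bounded sets and $g(t)\to0$, also $h(\bar u(t))$ converges. Testing with constants gives
\begin{equation}\label{eq:mean}
|\Omega|\,\bar u'(t)=\nu\int_{\overline\Omega}r(t,x,u(t))\,\dx\m,
\end{equation}
so $\bar u$ moves continuously in a bounded part of a line. Its set of limit points is connected and lies in a level set of the strictly convex function $h$ on that line. It is therefore a single point $u_\infty$, and $u(t)\to u_\infty$ in $L^2(\Omega)^n$.

Let $0<\delta\le1\le t$. On $[t-\delta,t]$ we write $u_i-u_{\infty,i}$ as the sum of a solution of~\eqref{eq:lin} with $F=0$ and a solution with initial value zero. Since the rate is bounded, Proposition~\ref{prop:point} shows that
\[
\|u(t)-u_\infty\|_{L^\infty(\Omega)}\le C_\delta\|u(t-\delta)-u_\infty\|_{L^2(\Omega)}+C\delta^{1/q_0},
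\]
with $C$ independent of $t$ and $\delta$. Letting $t\to\infty$ and then $\delta\to0$ proves uniform convergence. Under the additional assumption the right hand side of~\eqref{eq:mean} tends to $\nu\,(k_+u_\infty^\alpha-k_-u_\infty^\beta)\int k\,\dx\m$. This limit vanishes because $\bar u$ is bounded.
\end{proof}

\section{Blow-up}\label{sec:blow}

If $\sum_i\nu_i=0$, then $\Theta$ is invariant under $u\mapsto\lambda u$. We use this to construct an asymptotically self-similar singularity. As in~\cite{PS97}, the solution is designed first and the rate is read off afterwards.

\begin{theorem}\label{thm:blowup}
Let $N\ge2$, and let $\Omega$ and $u^*$ be arbitrary. Assume that $\sum_i\nu_i=0$ and that $\nu$ has at least three non-zero entries. Then there are $\mu$, $A_i$, $r$ and $u_0$ as in Section~\ref{sec:sol} for which $T_*<\infty$.
\end{theorem}

Replacing $(\nu,r)$ by $(-\nu,-r)$ if necessary, we may assume that $\nu_1<0$ and $\nu_2<0$. We look for a solution with $u_1=|\nu_1|w_1$, with $u_i=|\nu_i|w_2$ for the other negative entries, with $u_i=\nu_iw_3$ for the positive entries, and with $u_i=1$ if $\nu_i=0$. Let $(\sigma_1,\sigma_2,\sigma_3)\coloneqq(-1,-1,1)$. Then
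\[
\Theta(u)=\widehat\Theta(w)\coloneqq b_0+\sum_{j=1}^3\sigma_jb_j\log w_j
\]
with constants $b_0\in\R$, $b_1,b_2>0$ and $b_3=b_1+b_2$.

Put $\tau\coloneqq T-t$ and $y\coloneqq|x|/\sqrt\tau$. For the functions $\hat w_j=\tau^{-a}U_j(y)$ the equations
\begin{equation}\label{eq:ss}
\partial_t\hat w_j-\dive\bigl(d_j(y)\nabla\hat w_j\bigr)=\sigma_jF,\qquad F\coloneqq\tau^{-a-1}y^{1-N}\rho(y),
\end{equation}
take the following form in terms of $\Phi_j\coloneqq y^{N-1}d_jU_j'$ and $g_j\coloneqq y/(2d_j)$:
\begin{equation}\label{eq:ode}
U_j'=2y^{-N}g_j\Phi_j,\qquad\Phi_j'=g_j\Phi_j+ay^{N-1}U_j-\sigma_j\rho.
\end{equation}

\begin{lemma}\label{lem:profile}
There exist $a\in(0,1)$, step functions $g_j>0$ and $\rho$ on $[1,8]$, and a solution of~\eqref{eq:ode} on $[1,8]$ with $U_j>0$ that has the following properties. On the set $\{\rho\ne0\}$ the function $\widehat\Theta(U)$ is bounded away from zero and has the sign of $-\rho$. Moreover, for $j=1,2,3$,
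\begin{equation}\label{eq:ends}
\frac aN<\frac{\Phi_j(1)}{U_j(1)}<\frac1{N+2}\qquad\text{and}\qquad-\frac1{N+4}<\frac{\Phi_j(8)}{U_j(8)}<0.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\bar U\in(0,\infty)^3$ with $\widehat\Theta(\bar U)=0$, and let $\Lambda(W)\coloneqq\sum_j\sigma_jb_jW_j/\bar U_j$ be the derivative of $\widehat\Theta$ at $\bar U$. We first construct a solution $(W,\Phi)$ of~\eqref{eq:ode} with $a=0$ and $g_j\ge0$. We use two kinds of steps, each on an interval of length one.

In a \emph{reaction step} all $g_j$ vanish and $\rho$ is constant. It leaves $W$ unchanged and adds $(\rho,\rho,-\rho)$ to $\Phi$. In an \emph{amplification step} $\rho=0$ and only one $g_j$ is non-zero. It multiplies $\Phi_j$ by a factor larger than one of our choice. It changes $W_j$ in the same direction as $\Phi_j$, by at least $2\cdot8^{-N}$ times as much.

Start at $y=1$ with $\Phi=(1,3,1)$ and any $W$ with $\Lambda(W)>0$.
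\begin{enumerate}[1.]
\item React with $\rho=-2$, which gives $\Phi=(-1,1,3)$.
\item Amplify $\Phi_1$ to $-5$.
\item Amplify $\Phi_2$ to a value $X$ so large that $\Lambda(W)<0$.
\item React with $\rho=4$, which gives $\Phi=(-1,X+4,-1)$.
\item Amplify $\Phi_3$ to $-X-6$.
\item Amplify $\Phi_1$ to $-Y$, with $Y$ so large that $\Lambda(W)>0$.
\item React with $\rho=-X-5$, which gives $\Phi=(-X-Y-5,-1,-1)$.
\end{enumerate}
Then $\Phi_j(1)>0>\Phi_j(8)$ for all $j$, and $\rho\,\Lambda(W)<0$ on the three closed reaction intervals. By continuous dependence these strict inequalities persist if we add a small positive constant to each $g_j$.

Since $a=0$, also $(\bar U+\eps W,\eps\Phi)$ solves~\eqref{eq:ode}, with $\eps\rho$ in place of $\rho$. We have $\widehat\Theta(\bar U+\eps W)=\eps\Lambda(W)+O(\eps^2)$. For small $\eps>0$ this solution therefore has all asserted properties with $a=0$. Keeping the coefficients and the values at $y=1$ fixed, we obtain them for small $a>0$ by continuous dependence.
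\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
We extend the profiles of Lemma~\ref{lem:profile} to $[0,\infty)$ with $\rho=0$ outside $[1,8]$. There the equation reads $\Phi'=y^{N-1}(aU+yU'/2)$, and we define $d\coloneqq\Phi/(y^{N-1}U')$. We omit the index $j$. On $[0,1]$ take
\[
U=c_1+c_2y^2,\qquad\Phi=\frac{ac_1}{N}y^N+\frac{(a+1)c_2}{N+2}y^{N+2}.
\]
By~\eqref{eq:ends} the values at $y=1$ can be matched with $c_1,c_2>0$. Then $d$ lies between two positive constants.

On $[8,\infty)$ let $\zeta\coloneqq y/8$ and take
\[
U=c_3\zeta^{-2a}+c_4\zeta^{-2a-2},\qquad\Phi=\Phi(8)\,\zeta^{N-2-2a},
\]
where $c_0\coloneqq-8^{-N}\Phi(8)>0$, $c_4\coloneqq(N-2-2a)c_0$ and $c_3\coloneqq U(8)-c_4$. This solves the equation, and
\[
d=\frac{64c_0}{2ac_3+(2a+2)c_4\zeta^{-2}}.
\]
We have $c_4\ge-2ac_0$ since $N\ge2$, and $c_3>4c_0$ by~\eqref{eq:ends}. So the denominator is at least $2a(c_3-4c_0)>0$, and again $d$ lies between two positive constants. In particular $U$ decreases to zero and is positive.

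The functions $U_j$ and $\Phi_j$ are continuous, so $\hat w_j$ is a weak solution of~\eqref{eq:ss} on $(0,T)\times\R^N$. We may assume that $0\in\Omega$. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on a ball $B(0,R)$, and let $T\le\min\{1,R^2/100\}$. For $|x|\ge R$ the explicit formulas show that $\hat w_j$, $d_j$ and their spatial gradients are bounded independently of $t$ and $T$. Hence $\chi\hat w_j$ solves~\eqref{eq:ss} in $\Omega$ with zero boundary flux, up to an additional source that is bounded independently of $T$.

By~\eqref{eq:glob} we can remove this source by a correction that is bounded independently of $T$. After adding a constant we obtain non-negative solutions $w_j$ of~\eqref{eq:ss} in $\Omega$ with zero boundary flux and $|w_j-\chi\hat w_j|\le C$. On the set $\{F\ne0\}$ we have $\tau^aw=U(y)+O(T^a)$ with $y\in[1,8]$. Fix $T$ so small that on this set $w_j\ge c\tau^{-a}$, and $\widehat\Theta(w)=\widehat\Theta(\tau^aw)$ is bounded away from zero and has the sign of $-F$.

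Let $u$ correspond to $w$. Choose $m$ so large that $amb_3\ge a+1$ and $m|\nu_i|\ge1$ whenever $\nu_i\ne0$. For $v\in(0,\infty)^n$ put
\[
r_0(v)\coloneqq\prod_{\nu_i<0}\Bigl(\frac{v_i}{u_i^*}\Bigr)^{m|\nu_i|}-\prod_{\nu_i>0}\Bigl(\frac{v_i}{u_i^*}\Bigr)^{m\nu_i}
=\bigl(1-e^{m\Theta(v)}\bigr)\prod_{\nu_i<0}\Bigl(\frac{v_i}{u_i^*}\Bigr)^{m|\nu_i|}.
\]
The first formula extends $r_0$ to a locally Lipschitz function on $[0,\infty)^n$. On $\{F\ne0\}$ the function $r_0(u)$ has the sign of $F$, and $|r_0(u)|\ge c\tau^{-a-1}$. Define $k\coloneqq F/r_0(u)$ there and $k\coloneqq0$ elsewhere. Then $k$ is non-negative and bounded, so $r\coloneqq k\,r_0$ satisfies the assumptions of Section~\ref{sec:sol}.

Let $A_i\coloneqq d_j(y)I$ if $u_i$ is a multiple of $w_j$ and $t<T$, and $A_i\coloneqq I$ otherwise. Then $u$ solves~\eqref{eq:P} on $[0,T)$ with a bounded initial value, and $\|u(t)\|_{L^\infty(\Omega)}\ge c(T-t)^{-a}$. By uniqueness, $T_*=T$.
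\end{proof}

Combining this with Theorem~\ref{thm:main} and Remark~\ref{rem:two} we arrive at the classification.

\begin{corollary}
Let $N\ge2$. Problem~\eqref{eq:P} has a global solution for all $\mu$, $A_i$, $r$ and $u_0$ as in Section~\ref{sec:sol} if and only if $\sum_i\nu_i\ne0$ or $\nu$ has exactly two non-zero entries.
\end{corollary}

\appendix
\section{The pointwise estimate}\label{app}

The argument is that of~\cite[Appendix~A]{Nit14}, which builds on~\cite[\S III.7--8]{LSU}. Because we do not need optimal exponents, a single sequence suffices to control the level sets in the interior and on the boundary.

Let $s\coloneqq2+\frac2N$, so that $q_0=Ns$, and let $s'$ be the conjugate exponent. For $T\le1$ we have
\begin{equation}\label{eq:sob}
\|v\|_s^2\le C\|v\|_V^2,\qquad\text{where}\quad\|v\|_V^2\coloneqq\sup_{0\le t\le T}\int_\Omega v(t)^2+\int_0^T\!\!\int_\Omega|\nabla v|^2,
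\end{equation}
with $C$ depending only on $\Omega$. Indeed, the Gagliardo--Nirenberg inequality bounds $v$ in $L^{2s-2}((0,T)\times\Omega)$. The trace theorem for $W^{1,1}(\Omega)$ gives $\int_{\overline\Omega}|v|^s\,\dx\m\le C\int_\Omega|v|^{s-1}(|v|+|\nabla v|)$, and the Cauchy--Schwarz inequality yields~\eqref{eq:sob}.

\begin{proof}[Proof of Proposition~\ref{prop:point}]
Testing~\eqref{eq:lin} with $w$ and using~\eqref{eq:sob} we get
\begin{equation}\label{eq:start}
\|w\|_s\le C\bigl(\|w_0\|_{L^2(\Omega)}+\|F\|_{q_0}\bigr).
\end{equation}
Let $k>0$ satisfy $k\ge\|F\|_{q_0}$, and put $v_j\coloneqq(w-(2-2^{-j})k)^+$ for $j\ge0$.

For~\eqref{eq:glob} we also require $k\ge\|w_0\|_{L^\infty(\Omega)}$ and set $\zeta_j\coloneqq1$ for all $j$. For~\eqref{eq:loc} let $t_j\coloneqq(1-2^{-j})\delta/2$ and $\zeta_0\coloneqq1$. Let $\zeta_{j+1}$ be the continuous function of $t$ that vanishes for $t\le t_j$, equals one for $t\ge t_{j+1}$ and is affine in between. In both cases $\zeta_{j+1}v_{j+1}$ vanishes at $t=0$.

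Put $Y_j\coloneqq\|\zeta_jv_j\|_s/k$ and $S_j\coloneqq\{\zeta_{j+1}v_{j+1}>0\}\subset(0,T)\times\overline\Omega$. On $S_j$ we have $\zeta_j=1$ and $v_j\ge2^{-j-1}k$. So the measure of $S_j$ with respect to $\dx t\otimes\dx\m$ satisfies $|S_j|^{1/s}\le2^{j+1}Y_j$. Testing~\eqref{eq:lin} with $\zeta_{j+1}^2v_{j+1}$ gives
\[
\|\zeta_{j+1}v_{j+1}\|_V^2\le C\|F\mathbf 1_{S_j}\|_{s'}\|\zeta_{j+1}v_{j+1}\|_s+C\|\zeta_{j+1}'\|_\infty\|\zeta_jv_j\mathbf 1_{S_j}\|_2^2.
\]
By~\eqref{eq:sob} and the inequalities of Young and H\"older,
\[
Y_{j+1}\le C|S_j|^{1-\frac1s-\frac1{q_0}}+C\|\zeta_{j+1}'\|_\infty^{1/2}\,Y_j\,|S_j|^{\frac12-\frac1s}\le C_1\,4^j\,Y_j^{1+\frac1N}.
\]
Here $C_1$ depends only on $\Omega$ and $\mu$ in the first case, and also on $\delta$ in the second.

If $Y_0\le C_1^{-N}4^{-N^2}$, then $Y_j\le4^{-jN}Y_0$ by induction. By~\eqref{eq:start} this condition holds if $k$ is a sufficiently large multiple of the bracket on the right hand side of~\eqref{eq:glob} or~\eqref{eq:loc}, respectively. Then $w\le2k$ almost everywhere on $(0,T)\times\overline\Omega$ in the first case and on $(\delta/2,T)\times\overline\Omega$ in the second. By continuity in $L^2(\Omega)$ the bound in $\Omega$ holds at every time of these intervals, including the end points. Applying the same argument to $-w$ finishes the proof.
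\end{proof}

\begin{thebibliography}{99}

\bibitem{CDF14}
J.~A. Ca\~nizo, L.~Desvillettes and K.~Fellner, \emph{Improved duality estimates and applications to reaction-diffusion equations}, Comm. Partial Differential Equations \textbf{39} (2014), 1185--1204.

\bibitem{CGV19}
M.~C. Caputo, T.~Goudon and A.~F. Vasseur, \emph{Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension}, Anal. PDE \textbf{12} (2019), 1773--1804.

\bibitem{FL16}
K.~Fellner and E.-H. Laamri, \emph{Exponential decay towards equilibrium and global classical solutions for nonlinear reaction-diffusion systems}, J. Evol. Equ. \textbf{16} (2016), 681--704.

\bibitem{FMT20}
K.~Fellner, J.~Morgan and B.~Q. Tang, \emph{Global classical solutions to quadratic systems with mass control in arbitrary dimensions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 281--307.

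\bibitem{FT17}
K.~Fellner and B.~Q. Tang, \emph{Explicit exponential convergence to equilibrium for nonlinear reaction-diffusion systems with detailed balance condition}, Nonlinear Anal. \textbf{159} (2017), 145--180.

\bibitem{Fis15}
J.~Fischer, \emph{Global existence of renormalized solutions to entropy-dissipating reaction-diffusion systems}, Arch. Ration. Mech. Anal. \textbf{218} (2015), 553--587.

\bibitem{FMTY21}
W.~E. Fitzgibbon, J.~Morgan, B.~Q. Tang and H.-M. Yin, \emph{Reaction-diffusion-advection systems with discontinuous diffusion and mass control}, SIAM J. Math. Anal. \textbf{53} (2021), 6771--6803.

\bibitem{Laa11}
E.-H. Laamri, \emph{Global existence of classical solutions for a class of reaction-diffusion systems}, Acta Appl. Math. \textbf{115} (2011), 153--165.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, American Mathematical Society, 1968.

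\bibitem{Mor89}
J.~Morgan, \emph{Global existence for semilinear parabolic systems}, SIAM J. Math. Anal. \textbf{20} (1989), 1128--1144.

\bibitem{MT20}
J.~Morgan and B.~Q. Tang, \emph{Boundedness for reaction-diffusion systems with Lyapunov functions and intermediate sum conditions}, Nonlinearity \textbf{33} (2020), 3105--3133.

\bibitem{MT21}
J.~Morgan and B.~Q. Tang, \emph{Global well-posedness for volume-surface reaction-diffusion systems}, arXiv:2101.07982.

\bibitem{Nit14}
R.~Nittka, \emph{Inhomogeneous parabolic Neumann problems}, Czechoslovak Math. J. \textbf{64} (2014), 703--742. Numbering as in the arXiv version of August 2011.

\bibitem{Pie03}
M.~Pierre, \emph{Weak solutions and supersolutions in $L^1$ for reaction-diffusion systems}, J. Evol. Equ. \textbf{3} (2003), 153--168.

\bibitem{Pie10}
M.~Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. \textbf{78} (2010), 417--455.

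\bibitem{PS97}
M.~Pierre and D.~Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. \textbf{28} (1997), 259--269.

\bibitem{PSZ17}
M.~Pierre, T.~Suzuki and R.~Zou, \emph{Asymptotic behavior of solutions to chemical reaction-diffusion systems}, J. Math. Anal. Appl. \textbf{450} (2017), 152--168.

\bibitem{Rot84}
F.~Rothe, \emph{Global solutions of reaction-diffusion systems}, Lecture Notes in Mathematics, vol. 1072, Springer, 1984.

\bibitem{Sha20}
V.~Sharma, \emph{Global existence and uniform estimates for solutions to reaction diffusion systems with mass transport type boundary conditions}, arXiv:2005.01046.

\bibitem{Sou18}
Ph.~Souplet, \emph{Global existence for reaction-diffusion systems with dissipation of mass and quadratic growth}, J. Evol. Equ. \textbf{18} (2018), 1713--1720.

\bibitem{STY}
C.~Sun, B.~Q. Tang and J.~Yang, \emph{Analysis of mass controlled reaction-diffusion systems with nonlinearities having critical growth rates}, arXiv:2111.14529.

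\bibitem{YT24}
J.~Yang and B.~Q. Tang, \emph{Volume-surface systems with sub-quadratic intermediate sum on the surface: global existence and boundedness}, arXiv:2412.11322.

\end{thebibliography}

\end{document}
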